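\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\inv{^{-1}}
\def\occ{\operatorname{occ}}
\def\para#1{{\medskip\noindent\bf #1.}}
\let\phi\varphi
\let\epsilon\varepsilon

\title{On generic Whitehead minimality, without peak reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Bassino, Nicaud and Weil that a random subgroup of a free group is strictly Whitehead minimal. It covers both the graph-based and the word-based distribution, with the original rates of convergence. All automorphisms are handled at once by counting cosets in the Cayley tree. Neither Whitehead automorphisms, nor peak reduction, nor analytic combinatorics is used.
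\end{abstract}

\section{Introduction}

This paper is about the effect of automorphisms on the size of a random finitely generated subgroup $H$ of a free group. The size $|H|$ is the number of vertices of the Stallings graph of $H$. The subgroup is \emph{strictly Whitehead minimal} if no automorphism makes it smaller, and if the only ones that can preserve its size are conjugations composed with permutations of the letters.

Kapovich, Schupp and Shpilrain \cite{KSS} established this property for the subgroup generated by one random cyclically reduced word. Bassino, Nicaud and Weil \cite[Theorems 3.1 and 4.1]{BNW} extended it to the two usual models of random subgroups (see also \cite[Theorem 3.9]{survey}). The probability of failure is super-polynomially small for a random cyclically reduced Stallings graph, and exponentially small for a random tuple of cyclically reduced words. These are Theorems~\ref{thm:graph} and~\ref{thm:word} below.

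The algebraic part of their proof rests on the peak reduction theory of Whitehead \cite{Whitehead} and Gersten \cite{Gersten}, which leaves finitely many automorphisms to test, and on a formula of Roig, Ventura and Weil \cite{RVW} for the effect of each of them. The probabilistic part uses generating series and saddle-point asymptotics for graphs, and an encoding by an automaton for words. Peak reduction also underlies the later work of Guirardel and Levitt \cite{GL} on the automorphisms of a free group that preserve a random subgroup.

The proof given here needs only the basic properties of Stallings graphs and Azuma's inequality. An edge of the Cayley tree cuts the free group in two, and the number of cosets of $H$ that this cut divides is the number of edges with the same label in the Stallings graph. An automorphism replaces these edge cuts by other cuts. Under two inequalities on the vertices of the Stallings graph, every other cut divides more cosets than any edge cut does, and strict minimality follows (Proposition~\ref{prop:criterion}). The inequalities are easy to verify in both models. For graphs, the main estimate comes from the ratio of two consecutive terms of an explicit sequence. For words, it comes from reading each generator in both directions.

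Several ingredients have precedents. The comparison of arbitrary cuts with edge cuts, by a count at extremal vertices, is modeled on the study of line patterns by Cashen and Macura \cite{CM}, in particular of patterns whose Whitehead graph is complete. Coloring a tree and descending to a farthest vertex that sees both colors is also a step in the non-splitting theorem of \cite{GL}. Counting cosets that cross an almost invariant set is in the spirit of Scott's intersection numbers \cite{Scott}, and our vertex counts are variants of the capacities of the Whitehead hypergraph of \cite{RVW}. What we add is a criterion that applies to subgroups of any rank, and its short verification in the two models.

\section{Preliminaries}

Throughout, $F$ is the free group on a set $A$ with $r\ge2$ elements, and $q=2r-1$. We write $\bar u$ for the inverse of $u$, and call \emph{letters} the elements of $\tilde A=A\cup\bar A$. Elements of $F$ are identified with reduced words. The symbol $c$ denotes a positive constant, independent of $n$, which may change from one estimate to the next.

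\subsection{Stallings graphs}

We recall the following facts from \cite{Stallings}. Consider a finite connected graph with a root and with directed edges labeled in $A$. An edge labeled $a$ can be crossed forwards, reading $a$, or backwards, reading $\bar a$. The \emph{link} $L(p)$ of a vertex $p$ is the set of letters that can be read from $p$. The graph is a \emph{Stallings graph} if no letter can be read in two ways from the same vertex, and $|L(p)|\ge2$ for all $p$ other than the root. It is \emph{cyclically reduced} if the root satisfies this inequality too.

The reduced words read along closed paths at the root form a subgroup $H$. Each finitely generated subgroup $H$ comes from exactly one Stallings graph $\Gamma(H)$, which is obtained by folding a bouquet of loops spelling generators of $H$. Let $|H|$ be the number of vertices of $\Gamma(H)$, and let $e_x(H)$ be the number of those whose link contains $x$. For $a\in A$, both $e_a(H)$ and $e_{\bar a}(H)$ count the edges labeled $a$, so Euler's formula gives
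\begin{equation}\label{eq:euler}
\sum_{a\in A}e_a(H)=|H|+\operatorname{rank}(H)-1.
\end{equation}

\subsection{Whitehead minimality}

An automorphism of $F$ is \emph{simple} if it is the composite of an inner automorphism and an automorphism that permutes $\tilde A$. Simple automorphisms form a group. We call $H$ \emph{strictly Whitehead minimal} if $|\phi(H)|\ge|H|$ for every automorphism $\phi$, with strict inequality whenever $\phi$ is not simple.

The wording of the definition in \cite{BNW} exempts only the permutations of $\tilde A$ from the strict inequality. Inner automorphisms must be allowed for as well, since conjugation by an element of $H$ fixes $H$, and the test used in \cite{BNW} does leave them out. We recover that test too (Remark~\ref{rem:BNW}).

\subsection{The two distributions}\label{sec:distributions}

A property is \emph{exponentially generic} if it fails with probability $\O(e^{-cn})$, and \emph{super-polynomially generic} if it fails with probability $\O(n^{-j})$ for every $j$.

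\para{The graph-based distribution}
One draws uniformly a cyclically reduced Stallings graph with exactly $n$ vertices, or with at most $n$ vertices; we treat both conventions. A tuple $(f_a)_{a\in A}$ of partial injections of $\{1,\dots,n\}$ defines a graph rooted at $1$, with an $a$-edge from $p$ to $f_a(p)$ for each $p$ in the domain of $f_a$. A Stallings graph has no nontrivial automorphism fixing its root. If it has $n$ vertices, it is therefore defined by exactly $(n-1)!$ tuples. So the uniform distribution in size $n$ is obtained by drawing a uniform tuple and conditioning on its graph being connected with all links of size at least $2$.

\para{The word-based distribution}
One fixes $k\ge1$, draws $k$ independent uniform cyclically reduced words of length at most $n$, and takes the subgroup they generate. In a uniform reduced word of given length, each letter after the first is uniform among $q$ possibilities, given the preceding letters. In particular, the word is cyclically reduced with probability at least $1-1/q$.

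\section{A criterion for strict minimality}\label{sec:criterion}

In this section $H$ is fixed and $\Gamma(H)$ is cyclically reduced. A \emph{cut} of a set of letters is a partition $(X,Y)$ of it into two nonempty parts. Let $m(X,Y)$ be the number of vertices of $\Gamma(H)$ whose link meets both $X$ and $Y$. Let $m^*(X,Y)$ be the number of these vertices whose link is moreover contained in $X\cup Y$. Finally let $M=\max_x e_x(H)$.

\begin{proposition}\label{prop:criterion}
The subgroup $H$ is strictly Whitehead minimal if the following conditions hold.
\begin{itemize}
\item[\rm(C1)] $m(X,Y)>M$ for every cut $(X,Y)$ of $\tilde A$ with $|X|,|Y|\ge2$.
\item[\rm(C2)] $m(X,Y)+m^*(X',Y')>M$ for all letters $z,z'$, every cut $(X,Y)$ of $\tilde A\setminus\{z\}$ and every cut $(X',Y')$ of $\tilde A\setminus\{z'\}$.
\end{itemize}
\end{proposition}

\begin{remark}\label{rem:BNW}
The test of \cite[Section 2.2]{BNW} asks that a quantity $|\mathtt{positive}|-|\mathtt{negative}|$ be positive for certain pairs $(Y,v)$ with $2\le|Y|\le2r-2$. In our notation, that quantity is $m(\bar Y,\tilde A\setminus\bar Y)-e_v(H)$, so (C1) implies the test. A reader who takes the Whitehead--Gersten theory for granted, as \cite{BNW} does, may thus ignore (C2) and go directly to Section~\ref{sec:graph}.
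\end{remark}

\subsection{Half-trees}

The Cayley tree has vertex set $F$ and an edge between $g$ and $gx$ for each letter $x$. Let $W_x$ be the set of reduced words beginning with $x$. When the edge between $g$ and $gx$ is removed, the vertices on the side of $gx$ form the set $gW_x$, which we call a \emph{half-tree} with \emph{origin} $g$. This set determines $g$ and $x$. Its complement is again a half-tree:
\begin{equation}\label{eq:complement}
F\setminus gW_x\;=\;gxW_{\bar x}\;=\;\{g\}\cup\bigcup_{y\ne x}gW_y.
\end{equation}
The $q$ half-trees on the right are the \emph{children} of $F\setminus gW_x$. Two subsets of $F$ are \emph{almost equal}, written $\approx$, if their symmetric difference is finite.

\begin{lemma}\label{lem:half}
{\rm(a)} Two half-trees with finite intersection are disjoint, and two almost equal half-trees are equal.

{\rm(b)} If $2r$ disjoint half-trees cover all but finitely many vertices, they have the same origin.
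\end{lemma}

\begin{proof}
(a) Each vertex of the intersection has at least $2r-2\ge2$ neighbors in it, which is impossible in a finite nonempty forest. For the second claim, intersect each half-tree with the complement of the other.

(b) The uncovered set $R$ is an intersection of half-trees, so it spans a subtree. It contains all the origins, since otherwise two of the half-trees would be complementary and leave no room for the others. Hence exactly $2r$ edges leave $R$. This number is also $2r|R|-2(|R|-1)$, so $|R|=1$.
\end{proof}

\subsection{Counting split cosets}

A set $U\subseteq F$ \emph{splits} a set $Z\subseteq F$ if $Z\cap U$ and $Z\setminus U$ are both infinite. Let $\kappa(U)$ be the number of left cosets of $H$ split by $U$. It does not change when $U$ is replaced by an almost equal set.

For a vertex $p$ of $\Gamma(H)$, let $K_p$ be the set of reduced words read along paths from $p$ to the root. The $K_p$ are distinct left cosets of $H$, and
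\begin{equation}\label{eq:coset}
K_p\cap W_x\ \text{ is infinite if $x\in L(p)$, and empty otherwise.}
\end{equation}
Indeed, all links have size at least $2$, so for $x\in L(p)$ there are arbitrarily long reduced paths from $p$ that begin with $x$. Extend such a path to the root by fewer than $|H|$ edges; reduction then removes fewer than $|H|$ of its edges. It follows from \eqref{eq:coset} that $gW_x$ splits $gK_p$ whenever $x\in L(p)$, so
\begin{equation}\label{eq:lower}
\kappa(gW_x)\ge e_x(H).
\end{equation}

In the other direction, for every automorphism $\phi$,
\begin{equation}\label{eq:upper}
\kappa\big(\phi\inv(W_x)\big)\le e_x\big(\phi(H)\big).
\end{equation}
To see this, note that $\phi$ maps a coset split by $\phi\inv(W_x)$ to a coset of $\phi(H)$ containing some $w\in W_x$ and some $u\notin W_x$. The word $\bar uw$ is reduced and lies in $\phi(H)$, so it is read along a closed path at the root of $\Gamma(\phi(H))$. The vertex reached after $\bar u$ has $x$ in its link, and it determines the coset $w\phi(H)$.

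The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Assume {\rm(C1)} and {\rm(C2)}. Suppose that $U$ splits $F$, that only finitely many edges of the Cayley tree leave $U$, and that $U$ is not almost equal to a half-tree. Then $\kappa(U)>M$.
\end{lemma}

\begin{proof}
Color an unsplit half-tree \emph{red} if all but finitely many of its elements are in $U$, and \emph{blue} otherwise. By \eqref{eq:coset}, if $gW_x$ is red for $x\in X$ and blue for $x\in Y$, then $gK_p$ is split whenever $L(p)$ meets both $X$ and $Y$.

Call a half-tree \emph{terminal} if it is split and none of its children is; both colors then occur among its children. Every split half-tree contains a terminal one, reached by passing to a split child as long as possible. The descent stops because each split half-tree contains one of the finitely many edges leaving $U$, while an infinite chain of successive children has empty intersection.

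Some half-tree is split, since otherwise $U$ would be almost equal to $W_x$ or to its complement. So there is a terminal half-tree $D=F\setminus gW_z$. The colors of its children define a cut $(X,Y)$ of $\tilde A\setminus\{z\}$.

Suppose first that $gW_z$ is not split. Then all $2r$ half-trees with origin $g$ are colored. Each color occurs at least twice, as $U$ is not almost equal to a half-tree. By (C1), more than $M$ cosets $gK_p$ are split.

Suppose now that $gW_z$ is split. It contains a terminal half-tree $D'=F\setminus g'W_{z'}$, whose children define a cut $(X',Y')$ of $\tilde A\setminus\{z'\}$. At $g$ we find $m(X,Y)$ split cosets $gK_p$, all of which meet $D$. At $g'$ we find $m^*(X',Y')$ split cosets $g'K_p$ with $z'\notin L(p)$, all of which are contained in $D'$ by \eqref{eq:coset}. Since $D$ and $D'$ are disjoint, no coset is counted twice, and (C2) gives $\kappa(U)>M$.
\end{proof}

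\subsection{Proof of Proposition~\ref{prop:criterion}}

Let $\phi$ be an automorphism and let $U_x=\phi\inv(W_x)$. Each $U_x$ splits $F$. If the edge between $g$ and $gy$ leaves $U_x$, then exactly one of $\phi(g)$ and $\phi(g)\phi(y)$ begins with $x$, which forces $|\phi(g)|\le|\phi(y)|$. So only finitely many edges leave $U_x$.

Let $A_0$ be the set of $a\in A$ such that $U_a$ is almost equal to a half-tree, say $U_a\approx g_aW_{\sigma(a)}$. The letters $\sigma(a)$ are distinct, even up to inversion. Indeed, if $\sigma(b)=\sigma(a)^{\pm1}$, then $U_b$ is almost equal to a left translate of $U_a$ or of its complement. Applying $\phi$ and Lemma~\ref{lem:half}(a), we see that $W_b$ is a left translate of $W_a$ or $W_{\bar a}$, so $b=a$.

Using \eqref{eq:upper}, then \eqref{eq:lower} for $a\in A_0$ and Lemma~\ref{lem:key} for $a\notin A_0$, we get
\[
\sum_{a\in A}e_a(\phi(H))\;\ge\;\sum_{a\in A_0}e_{\sigma(a)}(H)+(M+1)\,|A\setminus A_0|\;\ge\;\sum_{a\in A}e_a(H)+|A\setminus A_0|.
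\]
As $H$ and $\phi(H)$ have the same rank, \eqref{eq:euler} yields $|\phi(H)|\ge|H|+|A\setminus A_0|$.

It remains to show that $\phi$ is simple when $A_0=A$. By \eqref{eq:complement} we have $\phi\inv(x)\,U_{\bar x}=F\setminus U_x$, so all $2r$ sets $U_x$ are then almost equal to half-trees. These sets partition $F\setminus\{1\}$. By Lemma~\ref{lem:half}, the half-trees have a common origin $g$, and we can write $U_x\approx gW_{\sigma(x)}$ for all $x\in\tilde A$. The same identity now reads
\[
\phi\inv(x)\,g\,W_{\sigma(\bar x)}\;\approx\;g\,\sigma(x)\,W_{\overline{\sigma(x)}}.
\]
These two half-trees are equal, and so are their origins. Thus $\phi\inv(x)=g\,\sigma(x)\,g\inv$ for every letter $x$, and $\phi$ is simple. \qed

\section{The graph-based distribution}\label{sec:graph}

\begin{theorem}\label{thm:graph}
A uniform cyclically reduced Stallings graph with exactly $n$ vertices, or with at most $n$ vertices, defines a strictly Whitehead minimal subgroup with probability $1-\O(e^{-c\sqrt n})$. In particular, the property is super-polynomially generic.
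\end{theorem}

\subsection{Missing letters in a tuple of partial injections}

Consider the graph of a uniform tuple $(f_a)_{a\in A}$ of partial injections of $\{1,\dots,n\}$. A vertex $p$ \emph{misses} the letter $x$ if $x\notin L(p)$. Let $S_x$ be the set of vertices missing $x$, let $s_x=|S_x|$, and let $t$ be the number of vertices missing at least two letters.

The sets $S_a$ and $S_{\bar a}$ are the complements of the domain and the range of $f_a$. Hence the number of choices of $f_a$ with $s_a=s$ is
\begin{equation}\label{eq:count}
I_{n,s}=\binom ns^2(n-s)!=\frac{n!}{s!}\binom ns,
\end{equation}
and, given their sizes, the $2r$ sets $S_x$ are independent and uniform.

\begin{lemma}\label{lem:missing}
With probability $1-\O(e^{-c\sqrt n})$, all the $s_x$ lie in $[0.8\sqrt n,\,1.2\sqrt n]$ and $t<0.2\sqrt n$.
\end{lemma}

\begin{proof}
We have $I_{n,s+1}/I_{n,s}=(n-s)/(s+1)^2$. For large $n$, this ratio is at least $1.2$ when $s\le0.9\sqrt n$, and at most $1/1.2$ when $s\ge1.1\sqrt n$. Starting from a value $s$ outside the stated interval and taking $\lfloor0.1\sqrt n\rfloor$ steps towards $\sqrt n$, we find that $\P(s_x=s)\le1.2^{-\lfloor0.1\sqrt n\rfloor}$. Summing over $s$ and $x$ proves the first claim.

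Now condition on sizes $s_x$ in this interval. For $x\ne y$, a union bound over sets of $j$ vertices gives
\[
\P\big(|S_x\cap S_y|\ge j\big)\le\binom nj\Big(\frac{s_xs_y}{n^2}\Big)^j\le\frac{2^j}{j!}=\O(e^{-j}).
\]
If $t\ge0.2\sqrt n$, one of these events occurs with $j=\big\lceil0.2\sqrt n/\binom{2r}2\big\rceil$.
\end{proof}

\subsection{Passing to Stallings graphs}

The next lemma is \cite[Corollary 2.7]{BNW08}. We include a direct proof, along the lines of the classical one for permutations \cite{Dixon}.

\begin{lemma}\label{lem:connected}
With probability tending to $1$, the tuple defines a cyclically reduced Stallings graph.
\end{lemma}

\begin{proof}
A vertex with $|L(p)|\le1$ misses at least three letters. Given sizes $s_x\le1.2\sqrt n$, the expected number of such vertices is $\O(n\cdot n^{-3/2})$, which tends to $0$.

By \eqref{eq:count} there are $n!\,J_n$ partial injections, where $J_n=\sum_s\binom ns/s!$ is nondecreasing in $n$ and at most $\sum_sn^s/s!^2\le e^{2\sqrt n}$. The probability that no $a$-edge joins a given set of $j$ vertices to its complement is therefore
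\[
\binom nj\inv\frac{J_jJ_{n-j}}{J_n}\le\binom nj\inv e^{2\sqrt j}.
\]
Using two elements of $A$, we see that the graph is disconnected with probability at most $\sum_{1\le j\le n/2}\binom nj\inv e^{4\sqrt j}$. The $j$th term tends to $0$ and is at most $2^{-j}e^{4\sqrt j}$, so the sum tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By Lemma~\ref{lem:connected} and Section~\ref{sec:distributions}, Lemma~\ref{lem:missing} also holds for a uniform cyclically reduced Stallings graph with $n$ vertices. We check that its conclusion implies (C1) and (C2). Note that $M=n-\min_xs_x\le n-0.8\sqrt n$.

In (C1), every vertex missing at most one letter is counted, so $m(X,Y)\ge n-t>M$.

In (C2), we may assume $|Y|\ge2$, since $|X|+|Y|\ge3$. Fix $x\in X$. Then $m(X,Y)$ counts every vertex that misses at most one letter and does not miss $x$. Moreover $m^*(X',Y')$ counts every vertex whose only missing letter is $z'$. Hence
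\[
m(X,Y)+m^*(X',Y')\ge(n-s_x-t)+(s_{z'}-t)>n-0.8\sqrt n\ge M.
\]
Proposition~\ref{prop:criterion} now gives the result in size exactly $n$.

By Lemma~\ref{lem:connected}, the number $\gamma_n$ of cyclically reduced Stallings graphs of size $n$ is equivalent to $(n!\,J_n)^r/(n-1)!$, so $\gamma_{n+1}/\gamma_n\to\infty$. Among the graphs of size at most $n$, those of size at most $n/2$ thus form an exponentially small fraction. Applying the result to each remaining size completes the proof.
\end{proof}

\section{The word-based distribution}

\begin{theorem}\label{thm:word}
Fix $k\ge1$. The subgroup generated by $k$ independent uniform cyclically reduced words of length at most $n$ is strictly Whitehead minimal with probability $1-\O(e^{-cn})$. That is, the property is exponentially generic.
\end{theorem}

Let $h_1,\dots,h_k$ be reduced words and let $H$ be the subgroup they generate. We write $\occ(u)$ for the total number of occurrences of $u$ as a factor in the $2k$ words $h_1,\bar h_1,\dots,h_k,\bar h_k$. Thus $\occ(u)=\occ(\bar u)$. Let $N$ be the maximum of $\occ(x)$ over all letters $x$.

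\subsection{From factors to links}

We use the familiar central tree description of $\Gamma(H)$, see \cite{AO,Jitsukawa,BMNVW}.

\begin{lemma}\label{lem:shape}
Let $d\ge1$. Suppose that every $h_i$ has length greater than $2d$, and that the $2k$ words $h_i,\bar h_i$ have distinct prefixes of length $d$. Then $e_x(H)\le N$ for every letter $x$, and for $x\ne y$, at least $\occ(\bar xy)-2kd$ vertices of $\Gamma(H)$ have link $\{x,y\}$.
\end{lemma}

\begin{proof}
In the bouquet of loops spelling the $h_i$, there are $\occ(x)$ edges along which $x$ can be read, and $\occ(\bar xy)$ non-root vertices with link $\{x,y\}$. Fold the $2k$ paths of length $d$ that leave the root into their prefix tree. They end at distinct leaves, so no further folding is possible and the result is $\Gamma(H)$. At most $2kd$ non-root vertices have been affected.
\end{proof}

\subsection{Factors of length two}

Azuma's inequality \cite{Azuma} states that a sum of at most $n$ martingale differences, each of absolute value at most $1$, exceeds $\lambda>0$ in absolute value with probability at most $2e^{-\lambda^2/(2n)}$.

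\begin{lemma}\label{lem:factors}
Fix $\epsilon>0$. Let the $h_i$ be uniform reduced words of prescribed lengths at most $n$. With probability $1-\O(e^{-cn})$, uniformly in the lengths, $\occ(\bar xy)\ge N/q-3\epsilon n$ for all letters $x\ne y$.
\end{lemma}

\begin{proof}
Let $w_1\cdots w_\ell$ be one of the $2k$ words; it is a uniform reduced word of length $\ell$. For $x\ne y$, the variables
\[
\mathbf 1_{\{w_j=\bar x\}}\big(\mathbf 1_{\{w_{j+1}=y\}}-1/q\big),\qquad 1\le j<\ell,
\]
are martingale differences. Their total over the $2k$ words is $\occ(\bar xy)-\occ(x)/q$, up to an error of at most $2k$ due to last letters. Apply Azuma's inequality to each word with $\lambda=\epsilon n/(4k)$. With probability $1-\O(e^{-cn})$ we obtain
\[
|\occ(\bar xy)-\occ(x)/q|\le\epsilon n\qquad\text{for all }x\ne y.
\]
Since $\occ(\bar xy)=\occ(\bar yx)$, any two of the numbers $\occ(x)/q$ then differ by at most $2\epsilon n$. Each is therefore at least $N/q-2\epsilon n$, and the lemma follows.
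\end{proof}

\subsection{Proof of Theorem~\ref{thm:word}}

A subgroup containing a nonempty cyclically reduced word has a cyclically reduced Stallings graph. Moreover, a uniform $k$-tuple of reduced words of length at most $n$ consists of cyclically reduced words with probability at least $(1-1/q)^k$. By Proposition~\ref{prop:criterion}, it is therefore enough to prove that (C1) and (C2) are exponentially generic for tuples of reduced words.

With probability $1-\O(q^{-n/2})$, all the $h_i$ have length at least $n/2$. Condition on such lengths. Then $\sum_x\occ(x)\ge kn$, so $N\ge kn/(2r)$. Let $\epsilon=1/(50rq)$ and $d=\lfloor\epsilon n\rfloor$.

Two given words among the $h_i,\bar h_i$ have the same prefix of length $d$ with probability at most $q^{-d}$. For different indices this follows from independence. For $h_i$ and $\bar h_i$ it holds because the last $d$ letters of $h_i$ would be dictated by the first $d$.

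Exponentially generically, then, the conclusions of Lemmas~\ref{lem:shape} and~\ref{lem:factors} both hold. In that case $M\le N$, and each pair of distinct letters is the link of at least
\[
\frac Nq-(2k+3)\epsilon n\;\ge\;\frac Nq-\frac{kn}{10rq}\;\ge\;\frac{4N}{5q}
\]
vertices. Consequently $m(X,Y)\ge m^*(X,Y)\ge|X||Y|\cdot4N/(5q)$ for every cut. In (C1) we have $|X||Y|\ge2(q-1)$, and in (C2) each of $|X||Y|$ and $|X'||Y'|$ is at least $q-1$. Since $q\ge3$, the left-hand side of either condition is at least
\[
2(q-1)\,\frac{4N}{5q}\;\ge\;\frac{16}{15}\,N\;>\;M.
\]
This proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AO} G.~N. Arzhantseva and A.~Yu. Ol'shanski\u\i. Generality of the class of groups in which subgroups with a lesser number of generators are free. \emph{Mat. Zametki} 59 (1996), 489--496.

\bibitem{Azuma} K.~Azuma. Weighted sums of certain dependent random variables. \emph{T\^ohoku Math. J.} 19 (1967), 357--367.

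\bibitem{BMNVW} F.~Bassino, A.~Martino, C.~Nicaud, E.~Ventura and P.~Weil. Statistical properties of subgroups of free groups. \emph{Random Structures Algorithms} 42 (2013), 349--373.

\bibitem{BNW08} F.~Bassino, C.~Nicaud and P.~Weil. Random generation of finitely generated subgroups of a free group. \emph{Internat. J. Algebra Comput.} 18 (2008), 375--405.

\bibitem{BNW} F.~Bassino, C.~Nicaud and P.~Weil. On the genericity of Whitehead minimality. \emph{J. Group Theory} 19 (2016), 137--159. arXiv:1312.4510.

\bibitem{survey} F.~Bassino, C.~Nicaud and P.~Weil. Random presentations and random subgroups: a survey. arXiv:1702.01942.

\bibitem{CM} C.~H. Cashen and N.~Macura. Line patterns in free groups. \emph{Geom. Topol.} 15 (2011), 1419--1475.

\bibitem{Dixon} J.~D. Dixon. The probability of generating the symmetric group. \emph{Math. Z.} 110 (1969), 199--205.

\bibitem{Gersten} S.~M. Gersten. On Whitehead's algorithm. \emph{Bull. Amer. Math. Soc.} 10 (1984), 281--284.

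\bibitem{GL} V.~Guirardel and G.~Levitt. Random subgroups, automorphisms, splittings. \emph{Ann. Inst. Fourier} 71 (2021), 1363--1391.

\bibitem{Jitsukawa} T.~Jitsukawa. Malnormal subgroups of free groups. In \emph{Computational and statistical group theory}, Contemp. Math. 298, Amer. Math. Soc., 2002, 83--95.

\bibitem{KSS} I.~Kapovich, P.~Schupp and V.~Shpilrain. Generic properties of Whitehead's algorithm and isomorphism rigidity of random one-relator groups. \emph{Pacific J. Math.} 223 (2006), 113--140.

\bibitem{RVW} A.~Roig, E.~Ventura and P.~Weil. On the complexity of the Whitehead minimization problem. \emph{Internat. J. Algebra Comput.} 17 (2007), 1611--1634.

\bibitem{Scott} P.~Scott. The symmetry of intersection numbers in group theory. \emph{Geom. Topol.} 2 (1998), 11--29.

\bibitem{Stallings} J.~R. Stallings. Topology of finite graphs. \emph{Invent. Math.} 71 (1983), 551--565.

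\bibitem{Whitehead} J.~H.~C. Whitehead. On equivalent sets of elements in a free group. \emph{Ann. of Math.} 37 (1936), 782--800.

\end{thebibliography}

\end{document}
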